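\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\bA}{\bar A}
\newcommand{\bF}{\bar F}
\newcommand{\bH}{\bar H}

\begin{document}

\title[Automorphisms of primitively positive entropy]
{Automorphisms of primitively positive entropy and rigidity of invariant fibrations}
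\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a projective complex manifold with an automorphism of primitively
positive entropy is birational to an abelian variety, or is regular and
non-uniruled, or is rationally connected, provided that its dimension is at most
four or that the automorphism is diagonalizable on the N\'eron--Severi space.
Under either assumption this removes the mixed cases from the structure theorems
of De-Qi Zhang. It answers his question on dynamical degrees in dimension three.
The proof rests on a rigidity theorem for fibrations over an arbitrary base of
null entropy, and does not use the Minimal Model Program.
\end{abstract}

\subjclass{14J50, 32H50, 37P30}
\keywords{automorphism, dynamical degree, rationally connected fibration, height}

\maketitle

\section{Introduction}

The ground field is $\C$, unless a number field is specified.

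De-Qi Zhang \cite{Zh} proposed to build the dynamics of automorphisms from three
kinds of manifolds: tori, weak Calabi--Yau manifolds ($\kappa=q=0$), and
rationally connected manifolds. The basic pairs $(X,g)$ of positive entropy in his
theory are those of \emph{primitively positive entropy}. This means that $g$ has
infinite order and null entropy on every equivariant rational quotient $Z$ with
$0<\dim Z<\dim X$; see \ref{conv}.

Besides the three building blocks, the structure theorems
\cite[Theorems 3.2, 3.3 and 3.6]{Zh} contain mixed cases. In the most serious one,
$X$ has a fibration with rationally connected fibres over a non-uniruled base on
which $g$ has a Zariski dense orbit. Then $g$ moves the fibres, and no automorphism
of a rationally connected manifold is produced. For threefolds, this case is a
family of rational surfaces over an elliptic curve. It accounts for the alternative
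$\pi_1(X)=\Z^{\oplus2}$ in \cite[Theorem 1.4]{Zh}, and it is the obstacle to
\cite[Question 1.6]{Zh}.

The mixed cases are present in \cite{Zh} even when good minimal models are assumed.
The trichotomy usually quoted today, as in \cite[\S2]{Og}, concerns the stronger
notion of a primitive map, for which they are excluded by definition. For later
work on these fibrations, see \cite{NZ}, \cite{OZ}, \cite{CLO} and \cite{SLi}.

Our main result rules out the mixed cases.

\begin{theorem}\label{main}
Let $X$ be a projective manifold of dimension $n$, and let $g\in\Aut(X)$ be of
primitively positive entropy. Assume one of the following conditions.
\begin{itemize}
\item[(a)] $n\le4$.
\item[(b)] $g^*$ is diagonalizable on $\NS_\C(X)$.
\item[(c)] $X$ is uniruled, and the general fibre of its maximal rationally
connected fibration has dimension at most $3$.
\item[(d)] $X$ has a good minimal model.
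\end{itemize}
Then exactly one of the following holds.
\begin{itemize}
\item[(1)] The Albanese map $X\to\Alb(X)$ is birational.
\item[(2)] $X$ is not uniruled, $q(X)=0$ and $\kappa(X)\le0$.
\item[(3)] $X$ is rationally connected.
\end{itemize}
\end{theorem}

The case (d) is an easy supplement; the substance is in (a)--(c). In (2), $X$ is
weak Calabi--Yau as soon as it has a nonzero pluricanonical form. This is known for
$n\le3$. It has been announced in all dimensions in \cite{OAI}, which we do not use.

As in \cite{Zh}, let $D_1^t(k)$, $D_1^{cy}(k)$ and $D_1^{rc}(k)$ be the sets of
first dynamical degrees $>1$ of automorphisms of $k$-dimensional tori, weak
Calabi--Yau manifolds and rationally connected manifolds. Let $D_1(k)$ be their union.

\begin{corollary}\label{three}
Let $X$ be a smooth projective threefold, with $g\in\Aut(X)$ of primitively
positive entropy. Then we have:
\begin{itemize}
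\item[(1)] $X$ is birational to an abelian variety, or weak Calabi--Yau, or
rationally connected. Thus the case \cite[Theorem 3.6(2)]{Zh} never occurs.
\item[(2)] If $\kappa(X)\ne0$, then $X$ is simply connected.
\item[(3)] $d_1(g)\in D_1(3)$. So \cite[Question 1.6]{Zh} has a positive answer in
dimension three.
\end{itemize}
\end{corollary}

In the same way, $d_1(g)\in D_1(n)$ in Theorem \ref{main}, unless $X$ is a
counterexample to the nonvanishing conjecture.

The next result supplies the missing rationally connected block. It needs no
primitivity, and singular fibres are allowed. The space $N^1(X/Y)$ of divisor
classes restricted to a general fibre is defined in \ref{conv}.

\begin{theorem}\label{block}
Let $f:X\to Y$ be a $g$-equivariant surjective morphism of projective manifolds with
rationally connected general fibre. Suppose that $\kappa(Y)\ge0$ and that $(Y,g)$ is
rigidly parabolic. Assume one of the following conditions.
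\begin{itemize}
\item[(i)] $g^*$ is semisimple on $N^1(X/Y)$.
\item[(ii)] $g|X$ is of positive entropy and $\dim X-\dim Y\le3$.
\end{itemize}
Then the general fibres of $f$ are isomorphic to each other. Moreover, there is a
$g$-equivariant dominant rational map $X\dashrightarrow Z$ to a rationally connected
manifold, with $g|Z\in\Aut(Z)$, such that
\[
\dim Z\le\dim X-\dim Y,\qquad d_1(g|Z)=d_1(g|X).
\]
\end{theorem}

We also strengthen the smoothness of the Albanese map \cite[Theorem 3.1(4)]{Zh}.

\begin{theorem}\label{alb}
Let $X$ be a projective manifold with $g\in\Aut(X)$, and let $f:X\to Y=\Alb(X)$ be
its Albanese map. Suppose that $(Y,g)$ is rigidly parabolic. If {\rm(i)} or
{\rm(ii)} above holds, then $f$ is a holomorphic fibre bundle. The bound $3$ in
{\rm(ii)} cannot be replaced by $4$.
\end{theorem}

We have not been able to settle the following question.

\begin{question}
Does Theorem \ref{main} hold with none of the conditions {\rm(a)--(d)}?
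\end{question}

By our proof, a uniruled counterexample would have dimension at least $5$, and $g^*$
would have a nontrivial Jordan block on $N^1(X/Y)$ for its maximal rationally
connected fibration. The example in \ref{example} shows that such Jordan blocks do
allow the fibres to vary.

\begin{remark}
The moduli of the fibres are measured by cross-ratios of points on them. We bound the
poles of these cross-ratios by a divisor on whose class $g^*$ acts semisimply. We then
construct a height for which this class grows at most linearly under iteration. This
is incompatible with the quadratic growth produced by a translation of an abelian
variety, or by a unipotent action on cohomology.

The determinants on fibre products follow ideas of Viehweg and Koll\'ar \cite{Ko}.
Lemma \ref{theta} is an arithmetic adaptation of the Hodge index argument of
Dinh--Sibony \cite{DS} and of the quasi-nef sequences of \cite{ZhT}. Heights were
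used for descent of dynamical systems in \cite{CH}, and the arithmetic Hodge index
theorem is applied to height growth in \cite{HS}. Jordan blocks of threefold
automorphisms were studied by Lo Bianco \cite{LB}, with methods related to those of
Lemma \ref{low}.
\end{remark}

\section{Preliminary results}

\begin{setup}\label{conv}{\bf Conventions and remarks.}

(1) A \emph{pair} $(X,g)$ is a projective variety with an automorphism. A
\emph{factor} is a $g$-equivariant dominant rational map to another pair $(Z,g)$.
We write $g|Z$ for the action on $Z$, and we use equivariant resolutions freely.
The first dynamical degree $d_1(g|Z)$ is the spectral radius of $g^*$ on the
N\'eron--Severi space of a resolution; it is $1$ for a point. The entropy is
\emph{null} if $d_1=1$ and \emph{positive} otherwise.

An automorphism is \emph{parabolic} if it has null entropy and infinite order. A pair
is \emph{rigidly parabolic} if $g$ is parabolic on it and on all its factors of
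positive dimension. A pair of positive entropy is of \emph{primitively positive
entropy} if $g$ is parabolic on all factors $Z$ with $0<\dim Z<\dim X$.

(2) We call $g|S$ \emph{linear} if $g^*A\cong A$ for an ample line bundle $A$ on $S$.
It is enough to check this for a positive power of $g$.

(3) Let $f:X\to Y$ be an equivariant surjective morphism of projective manifolds, with
general fibre $X_y$ of dimension $r$, and let $H$ be ample on $X$. The product formula
\cite[Theorem 1.1]{DN} gives
\begin{equation}\label{product}
d_1(g|X)=\max\Big\{d_1(g|Y),\ \lim_{k\to\infty}
\big((g^k)^*H\cdot H^{r-1}\cdot X_y\big)^{1/k}\Big\},
\end{equation}
where the second term is omitted if $r=0$. When the fibres are connected, $X_\eta$
denotes the generic fibre, and $N^1(X/Y)$ is the quotient of $\Pic(X)_\Q$ by the
classes that are numerically trivial on the smooth fibres.

(4) Let $X$ be normal. Since $\NS(X)$ is finitely generated and $\Pic^0(X)$ is an
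abelian variety, $g^*|\Pic(X)$ is annihilated by a monic integral polynomial with
constant term $\pm1$. Hence there is a Jordan decomposition
\[
g^*=g_s\exp(\partial)\quad\text{on }\Pic(X)_\Q,
\]
with $g_s$ semisimple and $\partial$ nilpotent. It is compatible with equivariant
linear maps. We have $\partial M=0$ if and only if $M$ is killed by a square-free
polynomial in $g^*$. It is essential that we work in $\Pic$, and not modulo numerical
equivalence.

Suppose that a \emph{polynomial} map $U\to U'$ of finite-dimensional
$\langle g\rangle$-modules commutes with a positive power of $g^*$. Then it commutes
with $\exp(t\partial)$ for all $t\in\Q$. Indeed, these elements lie in the Zariski
closure in $\mathrm{GL}(U\oplus U')$ of the group generated by that power.
\end{setup}

The first lemma is a form of Nakayama's Chow reduction \cite{Na}.

\begin{lemma}\label{regular}
Let $(X,g)$ be a pair. Every $g$-stable subfield of $\C(X)$ containing $\C$ is the
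function field of a smooth factor.
\end{lemma}

\begin{proof}
Take any model $X\dashrightarrow W$ of the subfield. Sending a general point of $W$
to the closure of its fibre defines a generically injective rational map
$W\dashrightarrow\Hilb(X)$. The closure of its image is projective, birational to
$W$, and stable under the automorphism of $\Hilb(X)$ induced by $g$. Resolve it
equivariantly.
\end{proof}

\begin{lemma}\label{linear}
Let $Y$ be a projective manifold, $g\in\Aut(Y)$ of infinite order, and $S$ a factor
on which $g$ is linear. Then we have:
\begin{itemize}
\item[(1)] If $Y$ is not uniruled, then $\dim S<\dim Y$.
\item[(2)] If $\kappa(Y)\ge0$ and $(Y,g)$ is rigidly parabolic, then $S$ is a point.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Otherwise an equivariant model of $Y$ has an invariant big line bundle. So, on a
birational model in projective space, $g$ is a projective linear transformation of
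infinite order. The Zariski closure of $\langle g\rangle$ contains a copy of
$\mathbb G_a$ or $\mathbb G_m$ acting nontrivially, and $Y$ is uniruled.

(2) If $\dim S>0$, triangularize $g^*$ on the sections of an invariant very ample line
bundle. This gives an invariant pencil, hence a factor $\P^1$. Since $\kappa(Y)\ge0$,
the action on such a factor has finite order by \cite[Lemma 2.17]{Zh}, a consequence
of the theorem of Viehweg--Zuo \cite{VZ}. This is a contradiction.
\end{proof}

\begin{lemma}\label{pic}
Let $f:X\to Y$ be a surjective morphism of projective manifolds with connected
fibres. Suppose that the general fibre has irregularity $0$, or that $f$ is smooth
and is the Albanese map. Then $\Pic(X_\eta)_\Q=N^1(X/Y)$.
\end{lemma}

\begin{proof}
We must show that a line bundle $L$ which is numerically trivial on $X_y$ is torsion
on $X_\eta$. This is clear in the first case.

In the second, the Leray spectral sequence degenerates and $H^1(X,\Q)=H^1(Y,\Q)$.
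So $R^1f_*\Q$ has no invariants. As $\pi_1(Y)$ is free abelian, the trivial
character does not occur in this local system, and $H^1(Y,R^1f_*\Q)=0$. Hence
$c_1(L)\in f^*H^2(Y,\Q)$, and it is the pullback of a class of type $(1,1)$. We
conclude by $\Pic^0(X)=f^*\Pic^0(Y)$.
\end{proof}

For fibres of small dimension, positive entropy forces semisimplicity.

\begin{lemma}\label{low}
Let $f:X\to Y$ be an equivariant surjective morphism of projective manifolds with
connected general fibre of dimension $r\le3$. Suppose that $g|X$ has positive
entropy and $g|Y$ has null entropy. Then $g^*$ is semisimple on $N^1(X/Y)$.
\end{lemma}

\begin{proof}
Put $N=N^1(X/Y)$ and $T=g^*|N$. Then $T$ preserves a lattice and the $r$-linear
intersection form $\varphi$ of a smooth fibre. By \eqref{product} and $\det T=\pm1$,
the spectral radii $\lambda_\pm$ of $T^{\pm1}$ both exceed $1$. In particular
$r\ge2$. For $H$ ample, $q(x,y)=\varphi(x,y,H^{r-2})$ has signature $(1,\dim N-1)$.

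Suppose that $\partial^w\ne0=\partial^{w+1}$ on $N$, with $w\ge1$. The form $\varphi$
is invariant under $\exp(t\partial)$. If $r=3$, moving $\partial^{2w}=0$ from the
last argument to the first two gives
\[
0=\varphi(x,y,\partial^{2w}H)=\binom{2w}{w}\varphi(\partial^wx,\partial^wy,H).
\]
If $r=2$, then $\varphi(\partial^wx,\partial^wy)=\pm\varphi(x,\partial^{2w}y)=0$.
So the image of $\partial^w$ is totally isotropic for $q$, and is a rational line
$\Q D$. Replacing $T$ by $T^2$, we may assume $TD=D$.

Apply the Perron--Frobenius theorem to the closure of the image of the ample cone. It
gives nonzero $L_\pm\in N_\R$ with $T^{\pm1}L_\pm=\lambda_\pm L_\pm$ and
$q(L_\pm,L_\pm)\ge0$. They are not proportional to $D$, so $q(D,L_\pm)\ne0$. For
$r=2$ this contradicts the invariance of $q$.

Let $r=3$. The nonzero linear form $\ell=\varphi(D,L_+,\cdot)$ satisfies
$\ell\circ T=\lambda_+^{-1}\ell$. Thus $\lambda_-\ge\lambda_+$, and by symmetry
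$\lambda_+=\lambda_-=:\lambda$. Since $\lambda^{\mp2}$ is not an eigenvalue, the
generalized eigenspace of $\lambda^{\pm1}$ is totally isotropic for $q$. Hence it is
$\R L_\pm$, and $\partial L_\pm=0$. The form $\ell$ vanishes on all generalized
eigenspaces except $\R L_-$, so $\varphi(D,L_+,L_-)\ne0$. But this number is zero,
because $D$ is in the image of $\partial$ and $\partial L_\pm=0$.
\end{proof}

\begin{setup}\label{adelic}{\bf Adelic line bundles.}
Here and in Lemmas \ref{hodge} and \ref{theta}, $X$ is a smooth, geometrically
connected projective variety of dimension $d\ge1$ over a number field. We use the
adelic line bundles of \cite{SZ}, with the terminology of \cite{YZ}.

Let $V$ be the group of integrable adelic line bundles, tensored with $\R$. An element
of $V$ is \emph{nef} if it is a nonnegative combination of nef adelic line bundles.
Every line bundle has an integrable metric, and every ample one has a nef metric.
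There is a symmetric $(d+1)$-linear intersection form on $V$, invariant under
automorphisms and nonnegative on nef elements. Let $\bF$ be the nef element, pulled
back from the number field, for which
\[
\bF\cdot\bar L_1\cdots\bar L_d=L_1\cdots L_d .
\]

Write $x\ge0$ if $x\cdot N_1\cdots N_d\ge0$ for all nef $N_i$. This relation is
preserved by automorphisms. Computing the intersection number with a nonzero section
shows:
\begin{equation}\label{effective}
\text{if $L$ is $\Q$-effective or trivial, then }\bar L+C\bF\ge0
\text{ for some constant }C.
\end{equation}
Fix a nef $\bH$ such that $H$ is ample and $\bH-\bF$ is nef. By \eqref{effective},
every $x\in V$ satisfies $\pm x\le C\bH$ for some $C$. The same is true with $\bH$
replaced by its pullback under any automorphism.

Call a symmetric $j$-linear form $\Theta$ on $V$ \emph{admissible} if it lies in the
closure, for pointwise convergence, of the forms
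\[
(x_1,\dots,x_j)\longmapsto x_1\cdots x_j\cdot N_1\cdots N_{d+1-j},
\qquad N_i\text{ nef}.
\]
An exponent in the arguments of $\Theta$ denotes repetition. The following properties
are immediate.

(1) If $N$ is nef, then $\Theta(N,\cdot)$ is admissible. If all other arguments are
nef, then $\Theta$ is monotone for $\ge$ in the remaining one.

(2) We have $|\Theta(x_1,\dots,x_j)|\le C\,\Theta(\bH^j)$, with $C$ depending only on
the $x_i$. By Tychonoff's theorem, the admissible forms with $\Theta(\bH^j)=1$ form a
compact set.

(3) If one argument is $\bF$, the value depends only on the numerical classes of the
line bundles underlying the others. It is nonnegative when these classes are nef.
\end{setup}

\begin{lemma}\label{hodge}
Let $\Theta$ be admissible in $j\ge2$ variables, and let $\Sigma$ be a list of $j-2$
nef elements. Put $\langle x,y\rangle=\Theta(x,y,\Sigma)$. Let $a,b,c,E$ be nef, and
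suppose that $E=\bF$ or that $\bF$ occurs in $\Sigma$. Then
\[
\langle a,b\rangle\langle c,E\rangle\le
2\langle a,c\rangle\langle b,E\rangle+2\langle b,c\rangle\langle a,E\rangle .
\]
\end{lemma}

\begin{proof}
By continuity, we may assume that $\Theta$ is an intersection product. We may also
assume that all the nef elements involved, except the distinguished $\bF$, have
rational coefficients and ample underlying classes.

Then $\langle x,x\rangle\le0$ whenever $\langle x,E\rangle=0$. If $\bF$ occurs in
$\Sigma$, this is the usual Hodge index theorem. If $E=\bF$, it is the arithmetic one
\cite[Theorem 3.2]{YZ}: for $\bar M$ integrable and $\bar L_i$ nef with $L_i$ big,
$M\cdot L_1\cdots L_{d-1}=0$ implies $\bar M^2\cdot\bar L_1\cdots\bar L_{d-1}\le0$.

Rescale so that $\langle a,E\rangle=\langle b,E\rangle=\langle c,E\rangle=1$, and take
$x=a+b-2c$. Dropping the nonnegative squares gives
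$\langle a,b\rangle\le2\langle a,c\rangle+2\langle b,c\rangle$.
\end{proof}

We now intersect away the exponential growth of heights, while keeping a base of null
entropy visible.

\begin{lemma}\label{theta}
In {\rm\ref{adelic}}, let $g\in\Aut(X)$, and let $f:X\to S$ be an equivariant
surjective morphism onto a smooth projective variety of dimension $e\ge1$. Let $A$ be
ample on $S$, with $(g^*-1)^\nu A\equiv0$ for some $\nu$. Let $\bA\in V$ be the
pullback of $A$ with a nef metric, and put $\bH_k=(g^k)^*\bH$. Then there is an
admissible form $\Theta$ in $j\ge e+1$ variables such that
\[
\Theta(\bF,\bA^e,\bH^{j-e-1})>0,\qquad
\limsup_{|k|\to\infty}\Theta(\bH_k,\bH^{j-1})^{1/|k|}\le1 .
\]
\end{lemma}

\begin{proof}
Consider admissible forms, in $j\ge e+1$ variables, which satisfy the first inequality
and for which
\[
\Theta(g^*x_1,\dots,g^*x_j)=\chi\,\Theta(x_1,\dots,x_j)
\]
with a constant \emph{multiplier} $\chi>0$. The intersection form is one of them.
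Choose one with $j$ minimal, and set $a_k=\Theta(\bH_k,\bH^{j-1})$. If the second
inequality fails, then after possibly replacing $g$ by $g^{-1}$ we have
$\lambda:=\limsup_{k\to+\infty}a_k^{1/k}>1$. Note that $\lambda$ is finite, because
$\bH_1\le C\bH$.

{\it Step 1. A form with one variable less.}
Take a nonzero polynomial $P=\sum p_it^i$ with $P(g^*)H=0$ in $\Pic(X)_\Q$. By
\eqref{effective}, $\pm P(g^*)\bH\le C\bF$. So the sequence $\sum_ip_ia_{k+i}$ is
bounded, and $G(z)=\sum_{k\ge0}a_kz^k$ extends meromorphically to the unit disc. By
Pringsheim's theorem it has a pole at $1/\lambda$.

For $0<z<1/\lambda$, put
\[
\Theta_z=G(z)^{-1}\sum_{k\ge0}z^k\,\Theta(\bH_k,\cdot).
\]
By \ref{adelic}(2), this converges to an admissible form with
$\Theta_z(\bH^{j-1})=1$. For a list $x$ of $j-1$ elements,
\[
\Theta_z(g^*x)=\chi z\,\Theta_z(x)+\chi\,G(z)^{-1}\Theta(\bH_{-1},x).
\]
Let $\Theta'$ be a cluster point as $z\to1/\lambda$. It has multiplier
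$\chi/\lambda$, and $\Theta'(\bH^{j-1})=1$. It is a limit of forms $\Theta(N,\cdot)$
with $N$ nef.

{\it Step 2. Comparison of the two forms.}
Put $E_0=\bF$ and $E_1=\dots=E_e=\bA$. Let $i\in\{0,\dots,e\}$ be maximal such that
$\Theta'(E_0,\dots,E_{i-1},\bH^{j-1-i})>0$, and put $l=j-1-i\ge0$. If $l>0$, then
\begin{equation}\label{vanish}
\Theta'(E_0,\dots,E_i,\bH^{l-1})=0 .
\end{equation}
This follows from the maximality of $i$ if $i<e$, and from the minimality of $j$ if
$i=e$.

Fix $k\ge0$. Let $B$ be the pullback by $g^k$ of the list $(E_0,\dots,E_{i-1})$, and
let $E=(g^k)^*E_i$. For a list $\Pi$ of $l$ elements, each equal to $\bH$ or
$\bH_k$, define
\[
\rho_k(\Pi)=\frac{\Theta'(B,\Pi)}{\Theta(B,E,\Pi)} .
\]
The numerator and denominator are positive. Indeed, this holds for $\Pi=\bH_k^l$ by
equivariance, and $\bH_k$ is dominated by a multiple of $\bH$.

Suppose $l>0$. By \eqref{vanish} and equivariance, $\Theta'(B,E,\cdot)$ vanishes
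identically. Apply Lemma \ref{hodge} to $\Theta$ with $\Sigma=(B,\Pi')$, where $\Pi'$
has length $l-1$, and with $a=N$ and $b,c\in\{\bH,\bH_k\}$. Letting $\Theta(N,\cdot)$
tend to $\Theta'$ kills the last term, and gives $\rho_k(b,\Pi')\le2\rho_k(c,\Pi')$.
Changing one argument at a time, we get
\begin{equation}\label{decay}
\rho_k(\bH^l)\le2^l\rho_k(\bH_k^l)=2^l\lambda^{-k}\rho_0(\bH^l).
\end{equation}
This also holds for $l=0$.

On the other hand, the numerical class of $A_k=(g^k)^*A$ is polynomial in $k\in\Z$.
So $C(1+|k|)^\nu A-A_k$ and $C(1+|k|)^\nu A_k-A$ are nef for some $C$. If $i\ge1$,
then $\bF$ occurs in $B$, and \ref{adelic}(3) bounds $\rho_k(\bH^l)$ below by the
reciprocal of a polynomial in $k$. If $i=0$, then $\rho_k(\bH^l)$ is independent of
$k$. Both contradict \eqref{decay}.
\end{proof}

We return to the ground field $\C$. The next lemma is the only place where heights
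are applied.

\begin{lemma}\label{descent}
Let $f:X\to S$ be an equivariant surjective morphism of projective manifolds, with
$g|S$ of null entropy. Suppose that $M\in\Pic(X)_\Q$ satisfies $\partial M=0$, and
that $M-f^*A$ is $\Q$-effective for an ample $A$ on $S$. Then $g|S$ is linear.
\end{lemma}

\begin{proof}
Suppose not; then $e=\dim S\ge1$. By Kronecker's theorem we may replace $g$ by a
power that is unipotent on $\NS_\Q(S)$. Put $A_k=(g^k)^*A$. There are two cases.

{\it Case} (I): $g^*A\not\equiv A$. The class of $A_k$ is a nonconstant polynomial in
$k$, nef for all $k\in\Z$. Its leading coefficient is nef and nonzero, and its degree
is even. So $A_k\cdot A^{e-1}\ge ck^2$ for some $c>0$.

{\it Case} (II): $g^*A\equiv A$. By \cite{Li} we may assume, after taking a power,
that $g|S\in\Aut_0(S)$. Then $g$ acts on $\Alb(S)$ as the translation by a point $a$.
The kernel of $\Aut_0(S)\to\Alb(S)$ is a linear algebraic group, and a connected
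linear group acts trivially on $\Pic(S)$. Since $g|S$ is not linear, $a$ is not
torsion. Let $\theta$ be symmetric and ample on $\Alb(S)$. Replacing $A$ and $M$ by
multiples, we may assume that $A$ minus the pullback of $\theta$ is effective.

Choose a square-free polynomial $Q$ with $Q(g^*)M=0$. Spread out all the varieties,
maps, line bundles, sections and isomorphisms above over a finitely generated
$\Q$-algebra, and specialize at a closed point of a suitable dense open set. In Case
(II), N\'eron's specialization theorem (see \cite{Ma}) lets us choose the point so that
$a$ remains non-torsion. Thus we may assume that these data are defined over a number
field. Take $\Theta$ from Lemma \ref{theta}, and define
\[
\beta(x)=\begin{cases}
\Theta(x,\bF,\bA^{e-1},\bH^{j-e-1})&\text{in Case (I)},\\
\Theta(x,\bA^{e},\bH^{j-e-1})&\text{in Case (II)}.
\end{cases}
\]
This linear form is monotone. For every $x\in V$, the sequence $\beta((g^k)^*x)$ grows
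subexponentially as $k\to\pm\infty$, because $\pm x\le C\bH$.

Give $M$ an integrable metric, and put $u_k=\beta((g^k)^*\bar M)$. Let $\sigma$ be the
shift on sequences. By \eqref{effective}, $Q(\sigma)u$ is bounded. As $Q$ is
square-free, Lagrange interpolation writes $u$ as a sum of subexponential sequences
$u^{(\mu)}$, indexed by the roots of $Q$, with $(\sigma-\mu)u^{(\mu)}$ bounded. If
$|\mu|\ne1$, summing a geometric series in the appropriate direction shows that
$u^{(\mu)}$ is bounded. If $|\mu|=1$, it is $O(|k|+1)$. Since
$\bA\le\bar M+C\bF$, we obtain
\begin{equation}\label{lineargrowth}
\beta((g^k)^*\bA)=O(|k|+1).
\end{equation}

In Case (I), \ref{adelic}(3) gives
\[
\beta((g^k)^*\bA)=\frac{A_k\cdot A^{e-1}}{A^e}\,\Theta(\bF,\bA^e,\bH^{j-e-1}),
\]
which contradicts \eqref{lineargrowth}.

In Case (II), we have $\beta(\bF)>0$. Let $\bar\theta\in V$ be the pullback of $\theta$
with its canonical metric, and put $v_k=\beta((g^k)^*\bar\theta)$. The theorem of the
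cube is an isometry for canonical metrics. Hence
\[
v_{k+1}-2v_k+v_{k-1}=2\hat h_\theta(a)\,\beta(\bF)>0,
\]
where $\hat h_\theta$ is the N\'eron--Tate height. So $v_k$ grows quadratically. As
$\bar\theta\le\bA+C\bF$, this again contradicts \eqref{lineargrowth}.
\end{proof}

Determinants of direct images provide classes to which Lemma \ref{descent} applies.

\begin{lemma}\label{det}
Let $f:X\to Y$ be an equivariant surjective morphism of projective varieties, with $X$
normal and $Y$ smooth. Suppose that all fibres are connected of dimension $r\ge1$,
and that $g^*$ is semisimple on the image of $\Pic(X)_\Q$ in $\Pic(X_\eta)_\Q$. For a
line bundle $M$ put
\[
\chi(M)=\chi(X_\eta,M),\qquad
\delta(M)=\sum_i(-1)^i\det R^if_*M\in\Pic(Y).
\]
If $M$ is ample, then $\partial\big(\chi(M)M-f^*\delta(M)\big)=0$.
\end{lemma}

\begin{proof}
The class $\partial M$ vanishes on $X_\eta$. So it is represented by a $\Q$-Cartier
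divisor $D$ with no component dominating $Y$. We claim that $D$ is a pullback.

Let $Y^0$ be the $g$-stable dense open set over which $f$ is flat with geometrically
integral fibres. By equidimensionality, each component of $D$ dominates a prime
divisor $P\subset Y$. We must show that the part of $D$ over $P$ is a multiple of
$f^*P$. This is clear if $P$ meets $Y^0$.

Otherwise, a positive power of $g$ stabilizes $P$ and all components $D_i$ of $f^*P$.
For general $c\in P$, the polynomial function $x\mapsto x^r\cdot(D_i)_c$ is invariant
under this power. By \ref{conv}(4), differentiating along $\exp(t\partial)M$ gives
\[
M^{r-1}\cdot D\cdot(D_i)_c=0\quad\text{for all }i.
\]
Restrict to a general complete intersection curve in $Y$, and cut by $r-1$ general
members of a very ample multiple of $M$. This gives a normal surface fibred over a
curve, with connected fibres. On it, the part of $D$ over $c$ has self-intersection
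zero. By Zariski's lemma it is a multiple of the fibre, which proves the claim.

Thus $\partial M=f^*B$ with $B\in\Pic(Y)_\Q$, and
$\exp(t\partial)M=M+f^*(tB+O(t^2))$.

For any line bundle $L$, multiplication by $1-[L]$ lowers the dimension of support in
the Grothendieck group of coherent sheaves on $X$. So $\chi$ and $\delta$ are
polynomial maps, and extend to polynomial maps on $\Pic(X)_\Q$. They are
equivariant, and $\delta(L+f^*B')=\delta(L)+\chi(L)B'$ by the projection formula. By
\ref{conv}(4),
\[
\exp(t\partial)\delta(M)=\delta(\exp(t\partial)M)=\delta(M)+t\chi(M)B+O(t^2).
\]
Hence $\partial\delta(M)=\chi(M)B$, as required.
\end{proof}

\section{Fibrations in arbitrary dimension; the proofs}

The theorems of the Introduction are deduced from the next one. It says that over a
base of null entropy, the fibres can vary only along a linear factor.

\begin{theorem}\label{general}
Let $f:X\to Y$ be an equivariant surjective morphism of projective manifolds with
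connected fibres, and let $r=\dim X-\dim Y$. Assume the following conditions.
\begin{itemize}
\item[(a)] $g|Y$ is of null entropy.
\item[(b)] $g^*$ is semisimple on $\Pic(X_\eta)_\Q$.
\end{itemize}
Then there are smooth factors $X\dashrightarrow Z$ and $Y\dashrightarrow S$, with
$\C(S)\subseteq\C(Z)$, such that:
\begin{itemize}
\item[(1)] On a dense open subset of $Y$, points with the same image in $S$ have
isomorphic fibres.
\item[(2)] $\dim Z\le\dim S+r$. If $S$ is a point, a general fibre of $f$ dominates $Z$.
\item[(3)] $d_1(g|Z)=d_1(g|X)$.
\item[(4)] $g|S$ is linear.
\end{itemize}
\end{theorem}

\begin{setup}{\bf Proof of Theorem \ref{general}.}
We may assume $r\ge1$ and $\dim Y\ge1$. Let $Y^0$ be the $g$-stable open set over
which $f$ is smooth. Replace $Y$ by an equivariant resolution of the closure of the
graph of $Y^0\to\Hilb(X)$, and $X$ by the normalization of the induced family. This
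changes nothing over $Y^0$. Now $X$ is normal and $f$ is equidimensional, so Lemma
\ref{det} applies.

\smallskip
{\it Step 1. Construction of $S$ and $Z$.}
Choose a very ample $M$ on $X$ with $R^if_*M=0$ for $i>0$. Put $M_k=(g^k)^*M$ and
$N=\chi(M)$. By \ref{conv}(4), the group $\Lambda\subset\Pic(X)$ generated by all the
$M_k$ is generated by $M_1,\dots,M_s$ for some $s$. For $y\in Y^0$, the complete linear
systems of these $s$ bundles give an embedding
\[
X_y\subset\mathbf P:=(\P^{N-1})^s,
\]
well defined up to the action of $G=\mathrm{PGL}_N^s$.

Call an isomorphism $\phi:X_y\to X_{y'}$ \emph{marked} if
$\phi^*(L|X_{y'})\cong L|X_y$ for all $L\in\Lambda$. Equivalently, $\phi$ is induced
by an element of $G$. In this case we write $y\sim y'$, and $x\sim\phi(x)$ for
$x\in X_y$. Since $g^*\Lambda=\Lambda$, both equivalence relations are preserved by $g$.

Trivializing the $f_*M_k$, $1\le k\le s$, over a dense open $U\subset Y^0$ gives
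morphisms
\[
U\to\Hilb(\mathbf P),\qquad f^{-1}(U)\to\Hilb(\mathbf P)\times\mathbf P .
\]
The closures of the $G$-saturations of their images are irreducible $G$-varieties. By
Rosenlicht's theorem \cite{Ro}, each has a dense $G$-stable open set with a geometric
quotient. We obtain dominant rational maps $Y\dashrightarrow S$ and
$X\dashrightarrow Z$ whose fibres, on dense open sets, are the equivalence classes.

Thus $\C(S)$ and $\C(Z)$ consist of the rational functions that are constant on
equivalence classes within some dense open set. These fields are $g$-stable, and
$\C(S)\subseteq\C(Z)$. By Lemma \ref{regular} we may take $S$ and $Z$ to be smooth
factors. The assertion (1) is clear. If $y\sim y'$, every point of $X_{y'}$ is
equivalent to a point of $X_y$; this gives (2).

\smallskip
{\it Step 2. Proof of {\rm(3)}.}
We adapt the argument of \cite[Application 1.5]{FZ}. The marked automorphisms of $X_y$
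form a linear algebraic group $G_y$. For $x\in X_y$, let $O_x$ be the normalization of
the closure of $G_y^0\cdot x$. Then $g$ induces isomorphisms $O_x\to O_{g(x)}$.

Let $W$ be the closure of the image of $X$ in $Z\times Y$. The components of the
general fibres of $X\dashrightarrow W$ are birational to the $O_x$. Comparing the
growth of ample classes gives
\[
d_1(g|W)\le\max\{d_1(g|Z),d_1(g|Y)\}=d_1(g|Z).
\]
By \eqref{product}, it remains to bound the degrees of the $M_k$ along these fibres.
We may assume that the fibres have positive dimension.

A projective manifold on which a linear algebraic group has a dense orbit has big
anticanonical divisor \cite[Theorem 1.2]{FZ}. Apply this to a $G_y^0$-equivariant
resolution of $O_x$, and push forward. We find positive integers $c,c'$ such that
\[
-cK_{O_x}-M|O_x\quad\text{and}\quad c'M|O_x+cK_{O_x}
\]
are classes of effective Weil divisors.

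Fix a countable algebraically closed field $k_0$ over which everything is defined.
The points $x$ generic over $k_0$ form a $g$-stable set, and are all conjugate under
$\Aut(\C/k_0)$. So the same $c,c'$ work for all of them. Pull back the first divisor
from $O_{g^k(x)}$, and add the second. This shows that $(c'M-M_k)|O_x$ is effective for
every $k$. Since $M$ stays big on any resolution of $X\dashrightarrow W$, the relative
degrees in \eqref{product} are bounded. This proves (3).

\smallskip
{\it Step 3. Proof of {\rm(4)}.}
For $m\ge N+2$, let $X^{(m)}$ be the normalization of the component of the $m$-fold
fibre product $X\times_Y\dots\times_YX$ that dominates $Y$. Let $p_i:X^{(m)}\to X$ and
$\pi:X^{(m)}\to Y$ be the projections. We let $g$ act diagonally.

For $1\le k\le s$ and a subset $I\subset\{1,\dots,m\}$ with $N$ elements, take the
determinant of the evaluation map $\pi^*f_*M_k\to\bigoplus_{i\in I}p_i^*M_k$. It is a
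nonzero section
\[
\Delta_{k,I}\in H^0\Big(X^{(m)},\ \sum_{i\in I}p_i^*M_k-\pi^*\delta(M_k)\Big).
\]
To be precise, it is first defined over the locus where the torsion-free sheaf
$f_*M_k$ is locally free. The complement of this locus has codimension at least $2$ in
$Y$, and so does its inverse image in $X^{(m)}$, by equidimensionality. Hence the
section extends.

Let $E$ be the sum of the divisors of all the $\Delta_{k,I}$. Its class is
\[
\frac1N\binom{m-1}{N-1}\sum_{k=1}^s\sum_{i=1}^m
p_i^*\big(NM_k-f^*\delta(M_k)\big).
\]
By Lemma \ref{det}, $\partial E=0$.

Consider a configuration $(x_1,\dots,x_m)\in X_y^m$ outside $E$, with $y\in Y^0$. In
each factor of $\mathbf P$, the points $x_1,\dots,x_{N+1}$ form a projective frame.
Call the affine coordinates of the other points in these frames the
\emph{cross-ratios} of the configuration. By Cramer's rule they are ratios of products
of the $\Delta_{k,I}$. So they are regular functions on $X^{(m)}\setminus E$.

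There is a $b$ such that every $X_y\subset\mathbf P$, $y\in Y^0$, is cut out by forms
of multidegree $(b,\dots,b)$. Take $m$ larger than the dimension of the space of these
forms. Then, on a dense open subset of $X^{(m)}$, every such form vanishing at
$x_1,\dots,x_m$ vanishes on $X_y$. Two configurations in this open set with the same
cross-ratios differ by an element of $G$. This element maps one fibre to the other,
so their base points are equivalent.

Consequently, each element of $\C(S)$ is generically constant on the fibres of the
cross-ratio map. As we are in characteristic zero, it is a rational function of the
cross-ratios. Thus $\C(S)$ lies in the fraction field of
$\mathcal O(X^{(m)}\setminus E)$.

Embed $S$ by a very ample $A$. Then $X^{(m)}\dashrightarrow S$ is given by sections of
$lE$ for some $l>0$. On an equivariant resolution of $X^{(m)}$ and of this map, the
pullback of $lE$ minus the pullback of $A$ is therefore effective. Finally $g|S$ has
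null entropy, since $S$ is a factor of $Y$. Lemma \ref{descent} proves (4). \qed
\end{setup}

\begin{setup}{\bf Proof of Theorem \ref{main}.}
The three conclusions exclude each other. By \cite[Theorems 1.1 and 3.1]{Zh}, we have
$\kappa(X)\le0$, and the Albanese map is surjective with connected fibres. It is
birational if $q(X)=n$, and smooth if $q(X)<n$. Suppose that none of (1)--(3) holds.
Then we are in one of two situations.
\begin{itemize}
\item[(A)] $X$ is uniruled but not rationally connected. Let $f:X'\to Y$ be a smooth
equivariant model of the maximal rationally connected fibration, with $X'\to X$ a
birational morphism; see Lemma \ref{regular}. By \cite{GHS}, $Y$ is not uniruled.
\item[(B)] $X$ is not uniruled and $0<q(X)<n$. Let $f:X'=X\to Y$ be the Albanese map.
\end{itemize}
In both, $Y$ is not uniruled and $0<\dim Y<n$. So $g|Y$ is parabolic.

Assume (a), (b) or (c). We claim that $g^*$ is semisimple on $N^1(X'/Y)$. Under (a)
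or (c), this is Lemma \ref{low}. Under (b), note that $\NS_\C(X')$ is the direct sum of
$\NS_\C(X)$ and the span of the exceptional prime divisors, which $g$ permutes. So
$g^*$ is semisimple on it and on its quotients.

By Lemma \ref{pic}, Theorem \ref{general} applies to $f$. By Lemma \ref{linear}(1),
$\dim S<\dim Y$. Hence $\dim Z<n$, while $d_1(g|Z)=d_1(g|X)>1$. This contradicts the
assumption of primitively positive entropy.

Assume (d), so that we are in (B). A good minimal model $X_m$ has torsion canonical
class, since $\kappa(X)\le0$. By Hanamura \cite[(3.3), (3.10)]{Ha}, $\Aut_0(X_m)$ is an
abelian variety of dimension $q(X)$, and is normal in $\Bir(X_m)$. Its field of
invariants therefore defines a factor $Z$ of dimension $n-q(X)$. The homomorphism
$\Aut_0(X_m)\to\Alb(X)$ has finite kernel, so $X\dashrightarrow Z\times Y$ is dominant
and generically finite. Thus $d_1(g|Z)=d_1(g|X)>1$, which is the same
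contradiction. \qed
\end{setup}

\begin{setup}{\bf Proofs of Corollary \ref{three} and Theorems \ref{block} and \ref{alb}.}
A non-uniruled threefold has $\kappa\ge0$, and a rationally connected manifold is
simply connected. So Corollary \ref{three} follows from Theorem \ref{main} and the
birational invariance of $d_1$.

In Theorem \ref{block}, (ii) implies (i) by Lemma \ref{low}. By Lemma \ref{pic},
Theorem \ref{general} applies, and $S$ is a point by Lemma \ref{linear}(2). Then the
general fibres are isomorphic and dominate $Z$, so $Z$ is rationally connected. This
proves Theorem \ref{block}.

In Theorem \ref{alb}, the abelian variety $Y$ has no nonempty proper $g$-stable closed
subset, by \cite[Lemma 2.16]{Zh}. Hence $f$ is surjective and smooth. Its Stein
factorization is \'etale over $Y$, so it is trivial by the universal property of the
Albanese map. As above, Theorem \ref{general} applies and $S$ is a point. So
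$X_y\cong F$ for a fixed $F$ and general $y$. The set of $y$ with $X_y\not\cong F$ is
$g$-stable and not Zariski dense, hence empty. A proper holomorphic submersion whose
fibres are all isomorphic is locally trivial \cite{FG}. The last assertion of Theorem
\ref{alb} is proved by the example below. \qed
\end{setup}

\begin{setup}\label{example}{\bf An example.}
Let $R$ be the blowup of $\P^2$ at the base points of a general pencil of cubics. Let
$h\in\Aut(R)$ be the translation by a section of infinite order. On a very general
fibre $E$, it acts as the translation $t_a$ by a non-torsion point. The graph of the
inclusion $E\subset R$ is stable under $h\times t_a$. Let $X_1$ be the blowup of
$R\times E$ along this graph.

The Albanese map $X_1\to E$ is smooth, and its fibre over $t$ is the blowup of $R$ at
$t$. The group $\Aut(R)$ is countable, and a surface has at most countably many
$(-1)$-curves. So each isomorphism class occurs for only countably many $t$. In
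particular, the Kodaira--Spencer map is generically nonzero.

Now take a rational surface $R'$ with an automorphism of positive entropy \cite{Mc},
and give $X=X_1\times R'$ the product action. It has positive entropy, and its action
on $\Alb(X)=E$ is rigidly parabolic. The fibres of $X\to E$ are rational fourfolds,
and the Kodaira--Spencer map is still generically nonzero. Hence the fibres are not
generically isomorphic. So the bound in (ii) is optimal in both Theorems \ref{block}
and \ref{alb}.
\end{setup}

\begin{thebibliography}{99}

\bibitem{CH} Z.~Chatzidakis and E.~Hrushovski, Difference fields and descent in
algebraic dynamics I, J. Inst. Math. Jussieu \textbf{7} (2008), 653--686.

\bibitem{CLO} J.~A.~Chen, H.-Y.~Lin and K.~Oguiso, On the Kawaguchi--Silverman
conjecture for birational automorphisms of irregular varieties, arXiv:2204.09845.

\bibitem{DN} T.-C.~Dinh and V.-A.~Nguyen, Comparison of dynamical degrees for
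semi-conjugate meromorphic maps, Comment. Math. Helv. \textbf{86} (2011), 817--840.

\bibitem{DS} T.-C.~Dinh and N.~Sibony, Groupes commutatifs d'automorphismes d'une
vari\'et\'e k\"ahl\'erienne compacte, Duke Math. J. \textbf{123} (2004), 311--328.

\bibitem{FG} W.~Fischer and H.~Grauert, Lokal-triviale Familien kompakter komplexer
Mannigfaltigkeiten, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1965), 89--94.

\bibitem{FZ} B.~Fu and D.-Q.~Zhang, A characterization of compact complex tori via
automorphism groups, Math. Ann. \textbf{357} (2013), 961--968.

\bibitem{GHS} T.~Graber, J.~Harris and J.~Starr, Families of rationally connected
varieties, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem{Ha} M.~Hanamura, On the birational automorphism groups of algebraic
varieties, Compositio Math. \textbf{63} (1987), 123--142.

\bibitem{HS} F.~Hu and J.~Song, Height growth of rational self-maps, arXiv:2610.33570.

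\bibitem{Ko} J.~Koll\'ar, Projectivity of complete moduli, J. Differential Geom.
\textbf{32} (1990), 235--268.

\bibitem{SLi} S.~Li, A footnote on Zariski dense orbit conjecture for automorphisms of
projective varieties, arXiv:2208.02616.

\bibitem{Li} D.~I.~Lieberman, Compactness of the Chow scheme: applications to
automorphisms and deformations of K\"ahler manifolds, Lecture Notes in Math.
\textbf{670}, Springer, 1978, 140--186.

\bibitem{LB} F.~Lo Bianco, On the cohomological action of automorphisms of compact
K\"ahler threefolds, arXiv:1712.08453.

\bibitem{Ma} D.~W.~Masser, Specializations of finitely generated subgroups of abelian
varieties, Trans. Amer. Math. Soc. \textbf{311} (1989), 413--424.

\bibitem{Mc} C.~T.~McMullen, Dynamics on blowups of the projective plane, Publ. Math.
Inst. Hautes \'Etudes Sci. \textbf{105} (2007), 49--89.

\bibitem{Na} N.~Nakayama, Intersection sheaves over normal schemes, J. Math. Soc.
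Japan \textbf{62} (2010), 487--595.

\bibitem{NZ} N.~Nakayama and D.-Q.~Zhang, Building blocks of \'etale endomorphisms of
complex projective manifolds, Proc. Lond. Math. Soc. \textbf{99} (2009), 725--756.

\bibitem{Og} K.~Oguiso, On algebraic dynamics of birational automorphisms of
Calabi--Yau manifolds and the universal Coxeter groups, arXiv:2609.38906.

\bibitem{OZ} K.~Oguiso and D.-Q.~Zhang, Wild automorphisms of projective varieties,
the maps which have no invariant proper subsets, arXiv:2002.04437.

\bibitem{OAI} OpenAI, Log abundance in characteristic zero, preprint, September 2026.

\bibitem{Ro} M.~Rosenlicht, A remark on quotient spaces, An. Acad. Brasil. Ci.
\textbf{35} (1963), 487--489.

\bibitem{VZ} E.~Viehweg and K.~Zuo, On the isotriviality of families of projective
manifolds over curves, J. Algebraic Geom. \textbf{10} (2001), 781--799.

\bibitem{YZ} X.~Yuan and S.-W.~Zhang, The arithmetic Hodge index theorem for adelic
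line bundles, Math. Ann. \textbf{367} (2017), 1123--1171. (The theorem used here is
Theorem 1.3 of arXiv:1304.3538.)

\bibitem{Zh} D.-Q.~Zhang, Dynamics of automorphisms on projective complex manifolds,
J. Differential Geom. \textbf{82} (2009), 691--722; arXiv:0810.4675.

\bibitem{ZhT} D.-Q.~Zhang, A theorem of Tits type for compact K\"ahler manifolds,
Invent. Math. \textbf{176} (2009), 449--459.

\bibitem{SZ} S.-W.~Zhang, Small points and adelic metrics, J. Algebraic Geom.
\textbf{4} (1995), 281--300.

\end{thebibliography}

\end{document}
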